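# A short proof of the a priori estimate for N-elliptic operator pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denk, Mennicken and Volevich proved an a priori estimate, uniform in $\lambda$, for the Dirichlet problem for an $N$-elliptic pencil $A_{2m}+\lambda A_{2m-1}+\dots+\lambda^{2m-2\mu}A_{2\mu}$. We prove their theorem in full by testing the equation against one explicit function. The proof needs no root asymptotics, fundamental solutions or pseudodifferential calculus. The existence of a uniform right parametrix follows by duality.

## 1. The theorem

Let $M$ be a smooth compact $n$-manifold with boundary $\Gamma$ and interior $M^\circ$. A fixed smooth positive density defines the product $(\cdot,\cdot)$ of $L^2(M)$. Near $\Gamma$ we use coordinates $(x',t)$, with $t=x_n\ge0$ and $\partial_t$ the inner normal derivative. The dual variable is $\xi=(\xi',\tau)$. We write $D=-i\partial$ and $\gamma_ku=\partial_t^ku|_\Gamma$.

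Let $m>\mu\ge0$ be integers, and let
$$A=\sum_{j=2\mu}^{2m}\lambda^{2m-j}A_j(x,D),$$
where $A_j$ is a scalar differential operator of order at most $j$ with smooth complex coefficients. We call any such expression a *pencil*. Let $P_j(x,\xi)$ be the part of degree $j$ of the symbol of $A_j$, and put
$$P=\sum_{j=2\mu}^{2m}\lambda^{2m-j}P_j,\qquad W=|\xi|^\mu(\lambda+|\xi|)^{m-\mu}.$$
We call $P$ the principal symbol of $A$. Clearly $|P|\le CW^2$. The hypotheses are as follows.

**(E)** ($N$-ellipticity.) $|P(x,\xi,\lambda)|\ge cW^2$ for all $x\in M$, $\xi\in\mathbb R^n$ and $\lambda\ge0$.

**(R)** At each $x\in\Gamma$:

- if $n\ge2$, the polynomial $P_{2m}(x,\xi',\cdot)$ has $m$ roots in each half-plane $\pm\operatorname{Im}\tau>0$, for $\xi'\ne0$;
- if $n=1$, the polynomial $Q(\tau)=\tau^{-2\mu}P(x,\tau,1)$ has $m-\mu$ roots in each half-plane.

Both are among the hypotheses of [1]. The first case of (R) is proper ellipticity, which is automatic for $n\ge3$. The second is *regular degeneration*, which [1] assumes in every dimension.

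Fix any $\lambda_0>0$. In all norms $\lambda\ge\lambda_0$. Constants, including those implicit in $\approx$, are independent of $\lambda$, $\xi$ and the functions involved. With $\|\cdot\|_p$ the usual $H^p$ norm, put
$$\|u\|_\Xi^2=\sum_{p=\mu}^m\lambda^{2(m-p)}\|u\|_p^2,\qquad 
\|f\|_{1/\Xi}=\sup_{0\ne v\in C_c^\infty(M^\circ)}\frac{|(f,v)|}{\|v\|_\Xi}.$$
For $0\le k<m$, define a norm $[g]_k$ on $\Gamma$ by a fixed partition of unity and the local norms $\|\sigma_k\hat g\|_{L^2(\mathbb R^{n-1})}$, where
$$\sigma_k=\begin{cases}\langle\xi'\rangle^{\mu-k-1/2}(\lambda+\langle\xi'\rangle)^{m-\mu},&k<\mu,\\[2pt] (\lambda+\langle\xi'\rangle)^{m-k-1/2},&k\ge\mu.\end{cases}$$
Here $\langle\xi'\rangle=(1+|\xi'|^2)^{1/2}$. If $n=1$, the variable $\xi'$ is absent and $\langle\xi'\rangle=1$.

**Theorem** ([1, Theorem 5.6]). *Assume* (E) *and* (R). *There is a constant $C=C(\lambda_0)$ such that, for all $\lambda\ge\lambda_0$ and $u\in H^m(M)$,*
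$$\|u\|_\Xi\le C\Big(\|Au\|_{1/\Xi}+\sum_{k=0}^{m-1}[\gamma_ku]_k+\lambda^{m-\mu}\|u\|_0\Big).\tag{1}$$

These are the norms of [1], up to constants independent of $\lambda$:

- The weight in [1] is $\Xi\approx\langle\xi\rangle^\mu(\lambda+|\xi|)^{m-\mu}\approx\sum_{p=\mu}^m\lambda^{m-p}\langle\xi\rangle^p$.
- In a half-space, [1] defines $\|f\|_{1/\Xi}$ as the least $H^{1/\Xi}(\mathbb R^n)$ norm of an extension of $f$. By Hahn–Banach this is the dual norm above. The equivalence passes to $M$ because multiplication by a smooth function is uniformly bounded for $\|\cdot\|_\Xi$, and hence for its dual.
- The weight $\sigma_k$ is $\Xi^{(-k-1/2)}$. It belongs to the Newton polygon with vertices $(0,0)$, $(0,m-\mu)$, $(\mu,m-\mu)$, $(m,0)$, shifted left by $k+\frac12$.

## 2. Earlier work and what is new

With $\varepsilon=1/\lambda$, this is a singular perturbation problem of the kind studied by Vishik and Lyusternik [4]. Uniform estimates for such problems, in various settings and norms, are due to Demidov [5], Frank [6] and Nazarov [7]. If $\operatorname{Re}P\ge cW^2$, one can test $Au$ against $u$ and argue as for Gårding's inequality. The difficulty is that (E) controls only $|P|$.

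The proof in [1] splits the roots of $P$ into two groups and finds their asymptotics, using Puiseux series. It then estimates contour integrals for the $m$ fundamental solutions on the half-line, in four cases. The sequel [2] treats general boundary conditions. It keeps the root asymptotics and estimates the fundamental solutions through a two-contour representation due to Frank. Volevich's later treatment [3] derives uniform estimates from the construction of the exponential boundary layer.

What is new here is the proof of (1). The half-space problem is never solved. We factor $P=aP_+P_-$ according to the half-plane containing the roots, and test against
$$v=P(D,\lambda)\,|P_-(D,\lambda)|^{-2}u .$$
The only estimate needed on the factors is $|P_\pm|\approx W$ on the real axis. Their product is bounded below by (E), so crude *upper* bounds on the roots suffice.

| Ingredient of [1] | Replacement here |
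|---|---|
| Root asymptotics (Lemma 3.5) | A root count and Rouché's theorem (Lemma 1) |
| Fundamental solutions and model estimates (Theorem 4.1, Proposition 5.2, Theorem 5.3) | One Plancherel identity (Lemma 2) |
| Multipliers in negative spaces (Lemma 5.4) | Integration by parts (Lemma 3) |
| Trace theory for Newton polygons (Section 2) | A rescaled cutoff (Lemma 4) |

The tools are classical. The factorization is that of the Wiener–Hopf method; see [8] for its use in boundary problems and [8, 9] for singular perturbations. Testing against a modified copy of $u$ is the inf–sup method, also called $T$-coercivity [10]. I know of no earlier proof of (1) in the form given here. My detailed comparison is with [1] and [2], and I do not reprove the results of [2, 3, 6] on general boundary conditions.

No result of [1]–[10] is used. Beyond elementary Fourier and complex analysis, we need only basic facts about ordinary Sobolev spaces, without a parameter [11, Chapter 1]:

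- Smooth cutoffs and coordinate changes act boundedly on $H^p$.
- $\|u\|_{p-1}\le\varepsilon\|u\|_p+C_\varepsilon\|u\|_0$ for $p\ge1$ and $\varepsilon>0$.
- The closure $H_0^m(M)$ of $C_c^\infty(M^\circ)$ in $H^m(M)$ is the common kernel of $\gamma_0,\dots,\gamma_{m-1}$.

## 3. The test function

Fix $x_0\in M$ and coordinates near it, and write $P(\xi,\lambda)=P(x_0,\xi,\lambda)$. The coefficient $a$ of $\tau^{2m}$ in $P$ is a constant, and $a\ne0$ by (E).

If $x_0\in\Gamma$, we factor $P=aP_+P_-$ with $P_\pm$ monic of degree $m$ in $\tau$, as follows.

- Let $n\ge2$ and $\xi'\ne0$. By (E), $P(\xi',\cdot,\lambda)$ has no real root. By (R) and continuity in $\lambda$, it has $m$ roots in each half-plane. Let $P_\pm$ have the roots with $\pm\operatorname{Im}\tau>0$.
- Let $n=1$. Then $P=a\tau^{2\mu}\prod(\tau-\lambda s)$, where $s$ runs over the roots of $Q$. Put $P_\pm=\tau^\mu\prod_{\pm\operatorname{Im}s>0}(\tau-\lambda s)$.

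**Lemma 1.** *For real $\xi$, we have $|P_\pm|\approx W$.*

*Proof.* Since $|aP_+P_-|\ge cW^2$, it suffices to prove the two upper bounds $|P_\pm|\le CW$. They are obvious if $n=1$. Let $n\ge2$. By homogeneity in $(\xi,\lambda)$, we may assume $|\xi'|=1$.

Dividing (E) by $\lambda^{2m-2\mu}$ and letting $\lambda\to\infty$ gives $|P_{2\mu}(\xi)|\ge c|\xi|^{2\mu}$. We claim that $P_{2\mu}(\xi',\cdot)$ has $\mu$ roots in each half-plane.

If $n\ge3$, the number of upper roots is constant on the connected sphere $|\xi'|=1$. Replacing $\xi'$ by $-\xi'$ changes the sign of every root, and the claim follows.

If $n=2$, an elliptic homogeneous polynomial is a constant times a product of factors $\tau-z\xi_1$ with $z\notin\mathbb R$. On the unit circle such a factor has winding number $\operatorname{sign}\operatorname{Im}z$. So the roots split evenly exactly when the polynomial has winding number zero. On the circle, the functions $(1+\lambda)^{2\mu-2m}P(\cdot,\lambda)$, $0\le\lambda\le\infty$, form a zero-free homotopy from $P_{2m}$ to $P_{2\mu}$. The claim now follows from (R).

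Choose $K>0$ larger than the moduli of all roots of $P_{2\mu}(\xi',\cdot)$, for all $|\xi'|=1$. On the boundaries of the half-discs $\{|\tau|<K,\ \pm\operatorname{Im}\tau>0\}$, the function $|P_{2\mu}|$ has a positive lower bound, and $\lambda^{2\mu-2m}P\to P_{2\mu}$ as $\lambda\to\infty$. Both statements are uniform in $(\xi',\tau)$. By Rouché's theorem, each of $P_\pm$ has $\mu$ roots of modulus less than $K$ once $\lambda\ge\lambda_1$, with $\lambda_1$ independent of $\xi'$.

All roots of $P$ are $O(1+\lambda)$, because the leading coefficient is $a$ and the coefficient of $\tau^{2m-l}$ is $O((1+\lambda)^l)$. In particular all roots are bounded for $\lambda\le\lambda_1$. Hence, for every $\lambda\ge0$,
$$|P_\pm|\le C(1+|\tau|)^\mu(1+\lambda+|\tau|)^{m-\mu}\le C'W.\qquad\square$$

Let $\Omega=\mathbb R^n$ if $x_0\in M^\circ$, and $\Omega=\{t>0\}$ if $x_0\in\Gamma$. In the next lemma all norms are taken on $\mathbb R^n$.

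**Lemma 2.** *For each $u\in C_c^\infty(\Omega)$ and $\lambda\ge\lambda_0$ there is $v\in C^\infty(\mathbb R^n)$, with $\operatorname{supp}v\subset\Omega$, such that*
$$\|v\|_\Xi\le C\|u\|_\Xi,\qquad \|u\|_\Xi^2\le C\Big(|(P(D,\lambda)u,v)_{\mathbb R^n}|+\lambda^{2(m-\mu)}\|u\|_0^2\Big).$$

*Proof.* Put $\omega=W$ if $x_0\in M^\circ$, and $\omega=|P_-|$ if $x_0\in\Gamma$. In both cases $\omega\approx W$. Define, almost everywhere,
$$\hat v=\theta\hat u,\qquad\theta=P/\omega^2.$$
Since $|\theta|\le C$, the function $v$ lies in every $H^p$, and $\|v\|_\Xi\le C\|u\|_\Xi$. By Plancherel's theorem and (E),
$$(P(D,\lambda)u,v)_{\mathbb R^n}=\int\frac{|P|^2}{\omega^2}|\hat u|^2\,d\xi\ge c\int W^2|\hat u|^2\,d\xi.$$
This gives the second inequality, because $\lambda^{m-p}\langle\xi\rangle^p\le C(W+\lambda^{m-\mu})$ for $\mu\le p\le m$.

It remains to check the support when $x_0\in\Gamma$. For fixed $\xi'$ and real $\tau$, the multiplier $\theta=aP_+/\overline{P_-}$ is $a$ times a product of factors
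$$\frac{\tau-z}{\tau-\zeta}=1+\frac{\zeta-z}{\tau-\zeta},\qquad\operatorname{Im}\zeta>0.$$
(If $n=1$, the factors $\tau^\mu$ cancel.) Each such factor is the Fourier multiplier of the operator
$$f(t)\longmapsto f(t)+i(\zeta-z)\int_0^\infty e^{i\zeta s}f(t-s)\,ds$$
on $L^2(\mathbb R)$. This operator preserves the property of vanishing for $t<d$. Since $u$ vanishes for $t<d$ with some $d>0$, so does $v$. $\square$

## 4. Two routine lemmas

We measure lower-order terms on $M$ by
$$r(u)=\sum_{p=\mu}^m\lambda^{m-p}\|u\|_{\max(p-1,0)}.$$
The interpolation inequality and $\lambda\ge\lambda_0$ give, for every $\varepsilon>0$,
$$c\lambda^{m-\mu}\|u\|_0\le r(u)\le\varepsilon\|u\|_\Xi+C_\varepsilon\lambda^{m-\mu}\|u\|_0.\tag{2}$$

**Lemma 3.** *Let $R=\sum_{j=2\mu}^{2m}\lambda^{2m-j}R_j$ be any pencil on $M$, and let $u\in H^m(M)$.*

(a) *$\|Ru\|_{1/\Xi}\le C\|u\|_\Xi$.*

(b) *If the principal symbol of $R$ is identically zero, then $\|Ru\|_{1/\Xi}\le Cr(u)$.*

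(c) *If it vanishes at $x_0$ for all $(\xi,\lambda)$, then for each $\varepsilon>0$ there is a neighbourhood $V$ of $x_0$, independent of $\lambda$, such that $\|Ru\|_{1/\Xi}\le\varepsilon\|u\|_\Xi+Cr(u)$ whenever $\operatorname{supp}u\subset V$.*

*Proof.* By a partition of unity, assume that the coefficients of $R$ are supported in one chart. Absorb the density into the coefficients. For each $j$ put $p=\lceil j/2\rceil$ and $q=\lfloor j/2\rfloor$, so that $p+q=j$ and $\mu\le p,q\le m$.

By Leibniz's rule, $R_j$ is a sum of terms $D^\beta bD^\alpha$ with $|\alpha|\le p$ and $|\beta|\le q$, where $|\alpha|=p$ occurs only when $b$ is a coefficient of order $j$ of $R_j$. Indeed, split each derivative of order $j$ into $p$ and $q$ derivatives. What remains has order at most $(p-1)+q$, and is split with $|\alpha|\le p-1$ by induction on the order.

For $v\in C_c^\infty(M^\circ)$, integration by parts gives
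$$\lambda^{2m-j}\Big|\int D^\beta(bD^\alpha u)\,\bar v\,dx\Big|\le C\sup_{\operatorname{supp}u}|b|\cdot\lambda^{m-p}\|u\|_{|\alpha|}\cdot\lambda^{m-q}\|v\|_q.$$
The terms with $|\alpha|<p$ are thus at most $Cr(u)\|v\|_\Xi$. Those with $|\alpha|=p$ are at most $C\sup_{\operatorname{supp}u}|b|\,\|u\|_\Xi\|v\|_\Xi$. In the latter terms $b$ is bounded in case (a), zero in case (b), and arbitrarily small near $x_0$ in case (c). $\square$

**Lemma 4.** *There is a linear map $L:\prod_{k=0}^{m-1}H^{m-k-1/2}(\Gamma)\to H^m(M)$, depending on $\lambda$, such that $\gamma_kLg=g_k$ for all $k<m$ and $\|Lg\|_\Xi\le C\sum_k[g_k]_k$.*

*Proof.* By linearity and the partition of unity on $\Gamma$, it suffices to lift a single component $g_k$ supported in one chart. Fix $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. With hats now denoting the Fourier transform in $x'$, put
$$\hat w(\xi',t)=\frac{t^k}{k!}\,\eta(\rho t)\,\hat g_k(\xi'),\qquad\rho=\begin{cases}\langle\xi'\rangle,&k<\mu,\\ \lambda+\langle\xi'\rangle,&k\ge\mu.\end{cases}$$
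Then $\gamma_lw=\delta_{lk}g_k$. By scaling,
$$\int_0^\infty|\partial_t^l\hat w|^2\,dt=c_{kl}\,\rho^{2l-2k-1}|\hat g_k|^2.$$
Since $\langle\xi'\rangle\le\rho$, it follows that $\|w\|_p^2\le C\int\rho^{2p-2k-1}|\hat g_k|^2\,d\xi'$. For both choices of $\rho$, and for $\mu\le p\le m$,
$$\lambda^{m-p}\rho^{p-k-1/2}\le\rho^{\mu-k-1/2}(\lambda+\rho)^{m-\mu}\le C\sigma_k.$$
Hence $\|w\|_\Xi\le C\|\sigma_k\hat g_k\|_{L^2}$. Finally, multiply $w$ by a fixed cutoff that is supported in the chart and equals $1$ near $\operatorname{supp}g_k\times\{0\}$. This gives a function on $M$ with the same traces and the same bound. $\square$

## 5. Proof of the theorem

**Step 1: small supports.** Fix $x_0\in M$, a chart around it, and a real cutoff $\chi$ supported in the chart and equal to $1$ near $x_0$. Write the density as $J\,dx$. Then $A^0=\chi P(x_0,D,\lambda)$ is a pencil on $M$.

Let $u\in C_c^\infty(M^\circ)$ be supported where $\chi=1$, and take $v$ from Lemma 2. Then $\chi v/J\in C_c^\infty(M^\circ)$, so
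$$|(P(x_0,D,\lambda)u,v)_{\mathbb R^n}|=|(A^0u,\chi v/J)|\le C\|A^0u\|_{1/\Xi}\|u\|_\Xi.$$
Also $\lambda^{2(m-\mu)}\|u\|_0^2\le Cr(u)\|u\|_\Xi$. Lemma 2 therefore gives
$$\|u\|_\Xi\le C_1\big(\|A^0u\|_{1/\Xi}+r(u)\big).$$
Apply Lemma 3(c) to $A-A^0$ with $\varepsilon=1/(2C_1)$. We obtain a neighbourhood $V$ of $x_0$ such that
$$\|u\|_\Xi\le C\big(\|Au\|_{1/\Xi}+r(u)\big)\tag{3}$$
for all $u\in C_c^\infty(M^\circ)$ supported in $V$.

**Step 2: zero boundary data.** Cover $M$ by finitely many such neighbourhoods, and take a subordinate partition of unity $(\varphi_i)$. Each commutator $[A,\varphi_i]$ is a pencil with zero principal symbol. For $u\in C_c^\infty(M^\circ)$, estimate (3) and Lemma 3(b) give
$$\|u\|_\Xi\le C\sum_i\big(\|\varphi_iAu\|_{1/\Xi}+\|[A,\varphi_i]u\|_{1/\Xi}+r(\varphi_iu)\big)\le C'\big(\|Au\|_{1/\Xi}+r(u)\big).$$
Using (2) with small $\varepsilon$, we get
$$\|u\|_\Xi\le C\big(\|Au\|_{1/\Xi}+\lambda^{m-\mu}\|u\|_0\big).\tag{4}$$
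By density and Lemma 3(a), this holds for all $u\in H_0^m(M)$.

**Step 3: arbitrary boundary data.** Let $u\in H^m(M)$ and $w=L(\gamma_0u,\dots,\gamma_{m-1}u)$. Then $u-w\in H_0^m(M)$. Apply (4) to $u-w$, and use $\|Aw\|_{1/\Xi}+\lambda^{m-\mu}\|w\|_0\le C\|w\|_\Xi$. This gives
$$\|u\|_\Xi\le C\big(\|Au\|_{1/\Xi}+\|w\|_\Xi+\lambda^{m-\mu}\|u\|_0\big).$$
Lemma 4 now yields (1). $\blacksquare$

## 6. Two complements

Neither of the following is needed for the theorem.

**Corollary (right parametrix).** *Assume* (E) *and* (R). *For data $(f,g)$ put $N=\|f\|_{1/\Xi}+\sum_k[g_k]_k$. There are linear maps $B$ and $T$, defined on all data with $N<\infty$, such that*
$$AB(f,g)=f+T(f,g),\qquad\gamma_kB(f,g)=g_k\quad(0\le k<m),$$
$$\|B(f,g)\|_\Xi+\lambda^{\mu-m}\|T(f,g)\|_0\le CN.$$

*Proof.* Let $X$ be the Hilbert space $H_0^m(M)$ with norm $\|\cdot\|_\Xi$. Its antidual $X'$ has norm $\|\cdot\|_{1/\Xi}$. Consider
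$$S:X\times L^2\to X',\qquad S(u,h)=Au+\lambda^{m-\mu}h.$$
Its adjoint is $v\mapsto(A^*v,\lambda^{m-\mu}v)$. The formal adjoint $A^*$ has principal symbol $\overline P$, so it satisfies (E) and (R). By (4) for $A^*$, the adjoint of $S$ is bounded below, uniformly in $\lambda$. As the spaces are Hilbert spaces, $S$ has a uniformly bounded linear right inverse $f\mapsto(B_0f,Hf)$. Put
$$B(f,g)=Lg+B_0(f-ALg),\qquad T(f,g)=-\lambda^{m-\mu}H(f-ALg).$$
The identities are immediate, and the bound follows from Lemmas 3(a) and 4. $\square$

In [1, Theorem 5.9], where $\mu\ge1$, the interior remainder is measured with the weight $(1+|\xi|)/\Xi\le C\lambda^{\mu-m}$. So this $B$ has the mapping properties proved there for a pseudodifferential parametrix, and its boundary remainder is zero.

**Remark.** For $n\ge2$ the proof did not use regular degeneration. In fact that condition then follows from (E). For $|e|=1$, the polynomial $Q_e(\tau)=\tau^{-2\mu}P(x,\tau e,1)$ has degree $2m-2\mu$ and no real root. Its number of upper roots is therefore constant on the connected sphere $S^{n-1}$. Since $Q_{-e}(\tau)=Q_e(-\tau)$, that number is $m-\mu$.
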